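\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,parskip,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ov}{\overline}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
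\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\upshape(\alph*)}}

\begin{document}
\title{The distribution of $2^\infty$-Selmer groups in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

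\begin{abstract}
Bhargava, Kane, Lenstra, Poonen, and Rains have conjectured a distribution for the $p^\infty$-Selmer groups of the elliptic curves over a global field, with no exception made for $p$ equal to the characteristic. We prove that this distribution is correct for $p=2$ over every global function field of characteristic $2$, in the limit in which first the constant field and then the height grow. The main step is to show that the flat cohomology of the generic elliptic surface has large $2$-adic monodromy. It combines a computation of Witt vector cohomology with a count of binary quartic models.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[The BKLPR conjecture]\label{conj}
For an elliptic curve $E$ over a global field $K$ and a prime $p$, descent gives an exact sequence
\begin{equation}\label{seq}
0\to E(K)\otimes\bQ_p/\bZ_p\to \Sel_{p^\infty}E\to \Sha(E)[p^\infty]\to 0.
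\end{equation}
Extending the model of Poonen and Rains \cite{PR12} for $\Sel_pE$, the authors of \cite{BKLPR15} choose two random maximal isotropic direct summands $Z,Z'$ of the hyperbolic quadratic module $\bZ_p^{2m}$ and form
\[
S:=(Z\otimes\bQ_p/\bZ_p)\cap(Z'\otimes\bQ_p/\bZ_p).
\]
They show that the law of $S$ converges, as $m\to\infty$, to a probability distribution $\nu_p$. It is supported on the groups $(\bQ_p/\bZ_p)^r\times M\times M$ with $r\in\{0,1\}$ and $M$ finite. They conjecture that, when the curves $E$ are ordered by height, \eqref{seq} is distributed like $0\to S_{\mathrm{div}}\to S\to S/S_{\mathrm{div}}\to0$ for $S$ of law $\nu_p$. The case $p=\operatorname{char}K$ is included.
\end{pp}

\begin{pp}[Known results over number fields]
For the family of all elliptic curves over $\bQ$, the evidence comes from low moments, beginning with the theorem of Bhargava and Shankar \cite{BS15} that $\#\Sel_2E$ has average $3$. In suitable quadratic twist families, Smith \cite{Smi22} has determined the entire distribution of $\Sel_{2^\infty}$.
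\end{pp}

\begin{pp}[Known results over function fields]
By counting models of genus one fibrations, de Jong \cite{dJ02} bounded the average of $\#\Sel_3E$ over $\bF_q(t)$. Ho, L\^e H\`ung, and Ng\^o \cite{HLN14} treated $\Sel_2E$ in characteristic at least $5$. Achenjang \cite{Ach23} bounded the average of $\#\Sel_2E$ by $3+O(1/q)$ in every characteristic, including $2$.

More is known if $q\to\infty$ before the height does. In this limit, over $\bF_q(t)$, Landesman \cite{Lan21} found the average of $\#\Sel_nE$, and Feng, Landesman, and Rains \cite{FLR23} showed that $\Sel_nE$ has the predicted distribution. Both papers require $q$ to be prime to $2n$, and both obtain the monodromy by comparison with characteristic $0$. The theorems on quadratic twist families in \cite{EL23} and \cite{LL25} also concern Selmer groups of order prime to the characteristic.

We treat the prime $2$ in characteristic $2$, over a base curve of any genus. Here the Selmer group is a flat cohomology group, and even the rank of the relevant local system differs from its value in characteristic $0$. To our knowledge, the distribution was not known in this case even for $\Sel_2E$ over $\bF_q(t)$.
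\end{pp}

\begin{thm}[\S\ref{final}]\label{main}
Let $B$ be a smooth, projective, geometrically connected curve of genus $g$ over a finite field $k_0$ of characteristic $2$. For a finite extension $\bF_q$ of $k_0$, let $\Prob_{d,q}$ be the uniform measure on the isomorphism classes of elliptic curves of height $d$ over $\bF_q(B)$.
\begin{enumerate}
\item For every abelian group $G$,
\[
\lim_{d\to\infty}\ \limsup_{q\to\infty}\ \bigl|\Prob_{d,q}(\Sel_{2^\infty}E\simeq G)-\nu_2(G)\bigr|=0.
\]
\item For $d\ge42(g+1)$ and $r\in\{0,1\}$,
\[
\lim_{q\to\infty}\Prob_{d,q}\bigl(E\text{ has rank $r$ and $\Sha(E)$ is finite}\bigr)=\tfrac12.
\]
\end{enumerate}
In particular, in this limit the sequence \eqref{seq} for $p=2$ has the conjectured distribution.
\end{thm}

\begin{rem}
The order of the limits is that of \cite{FLR23}. We do not prove the conjecture for a fixed $q$. Nor do we compute averages over all curves, to which thin families with large Selmer groups might contribute.
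\end{rem}

Theorem \ref{main} is deduced from the following monodromy theorem.

\begin{thm}[Propositions \ref{lattice} and \ref{selmer}, Theorem \ref{big}]\label{big-ann}
Let $d\ge42(g+1)$, and let $a$ be the $a$-number of $B$. The $2^\infty$-Selmer group of the geometric generic elliptic curve of height $d$ is $L\otimes\bQ_2/\bZ_2$ for an even unimodular $\bZ_2$-lattice $L$ of rank
\[
N:=10d+2g-2a-2.
\]
The geometric monodromy group contains the image of $\Spin(L)$ and an element of determinant $-1$.
\end{thm}

\begin{pp}[An outline of the argument]
The passage from monodromy to statistics follows \cite{FLR23} and occupies \S\S\ref{random}--\ref{final}. The proof of Theorem \ref{big-ann} has three steps.
\begin{itemize}
\item In \S\ref{witt} we compute the Frobenius of $H^2(X,W_2\cO_X)$ for an elliptic surface $X$. It does not involve the Weierstrass coefficients $a_4$ and $a_6$. Hence one can create a fiber of type $\mathrm I_2$ without changing the rank of the lattice constructed in \S\ref{lat}.
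\item In \S\ref{quartic} we parametrize $2$-Selmer elements by binary quartic models, as in \cite{dJ02}, \cite{HLN14}, and \cite{Ach23}. A dimension count shows that the monodromy has at most two nonzero orbits on $L/2L$.
\item We also count the models of a surface with one $\mathrm I_2$ fiber. The local monodromy there turns out to have at least $\frac34\cdot2^N$ orbits, which forces it to contain a transvection. This replaces the Picard--Lefschetz formula, and group theory finishes the proof in \S\ref{mono}.
\end{itemize}
\end{pp}

\begin{pp}[Notation]\label{not}
We fix $B$ as in Theorem \ref{main}, an algebraic closure $k$ of $k_0$, and $d\ge42(g+1)$. The letter $\kappa$ denotes an algebraically closed field containing $k$. The integer $a$ is the dimension of the space of locally exact regular differentials on $B_k$, and $N$ is as in Theorem \ref{big-ann}. The height of an elliptic curve is the degree of the Hodge bundle of its minimal Weierstrass model. Cohomology with coefficients in a finite group scheme is fppf.

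A \emph{lattice} is a finite free $\bZ_2$-module $L$ with a perfect symmetric pairing. It is \emph{even} if $Q(x):=\frac12\,x\cdot x$ takes values in $\bZ_2$. In that case $\Or(L)$ is the group of $\bZ_2$-points of a smooth group scheme with two components, distinguished by the Dickson invariant; the identity component is $\SO$. In particular, the determinant of an isometry depends only on its reduction modulo $2$. The spinor norm $\theta\colon\Or(L)\to\bZ_2^\times/\bZ_2^{\times2}$ sends the reflection in $v$ to $Q(v)$. We write $\Or'(L):=\Ker(\det)\cap\Ker\theta$; this is the image of $\Spin(L)$.
\end{pp}

\section{Witt vector cohomology of elliptic surfaces}\label{witt}

The flat cohomology of a surface $X$ can have a positive-dimensional part, and its size is governed by $H^2(X,W\cO_X)$. We determine the latter group in Proposition \ref{WO}, under a condition that involves only $a_1,a_2,a_3$. The computation amounts to finding the first two terms of the Frobenius on the Cartier module of the formal Brauer group of \cite{AM77}.

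\begin{pp}[Weierstrass data]\label{data}
A \emph{Weierstrass datum} $w$ consists of a line bundle $\sL$ of degree $d$ on $B$ and sections $a_i\in H^0(\sL^i)$ for $i\in\{1,2,3,4,6\}$. It defines the curve
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
for which $c_4=a_1^4$ and
\begin{equation}\label{disc}
\Delta=a_1^6a_6+a_1^4(a_1a_3a_4+a_2a_3^2+a_4^2)+a_1^3a_3^3+a_3^4.
\end{equation}
After a Poincar\'e bundle has been chosen, these data are parametrized by a vector bundle $\cW$ over $\Pic^d_B$. It is a smooth, geometrically irreducible $k_0$-variety of dimension $g+16d+5(1-g)$.

Let $\cW^{ss}\subset\cW$ be the open on which $a_1$ and $a_3$ have no common zero, and let $\cW^\circ\subset\cW^{ss}$ be the open on which $\Delta$ has simple zeros. For $w\in\cW^{ss}(\kappa)$ the sections $c_4$ and $\Delta$ have no common zero. The equation is therefore minimal and defines a semistable, nonisotrivial elliptic curve $E_w$ of height $d$ over $\kappa(B)$. We write $\pi\colon X=X_w\to B_\kappa$ for its minimal regular model. One has
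\[
R^1\pi_*\cO_X=\sL^{-1},\qquad h^2(X,\cO_X)=d+g-1,\qquad b_2(X)=12d+4g-2.
\]
\end{pp}

\begin{lemma}\label{W2}
For $w\in\cW^{ss}(\kappa)$, the sheaf $R^1\pi_*W_2\cO_X$ consists of the pairs $\langle u,v\rangle$ of sections of $\sL^{-1}$, with
\begin{align*}
\langle u,v\rangle+\langle u',v'\rangle&=\langle u+u',\ v+v'+a_1uu'\rangle,\\
F\langle u,v\rangle&=\langle a_1u^2,\ a_1v^2+cu^4\rangle,\qquad\text{where } c:=a_3+a_1a_2.
\end{align*}
\end{lemma}

\begin{proof}
The Weierstrass model has rational singularities, so we may compute on it. Work over an affine open $\operatorname{Spec}A\subset B_\kappa$ on which $\sL$ is trivialized, and let $z:=x/y$ be the usual parameter along the zero section. The sections of $R^1\pi_*W_n\cO_X$ over this open form the group
\[
W_n\bigl(A(\!(z)\!)\bigr)\big/\bigl(W_n(A[\![z]\!])+W_n(A[x,y])\bigr).
\]
For $n=1$ it is free over $A$ on $z^{-1}$. For $n=2$, therefore, each class is represented by a unique Witt vector $\langle u,v\rangle:=(u/z,v/z)$. The standard expansion of $x$ reads
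\[
z^{-2}=x+a_1z^{-1}+h,\qquad h=a_2+a_3z+O(z^2).
\]
In particular, $z^{-2}\equiv a_1z^{-1}$ in $R^1\pi_*\cO_X$. The addition formula now follows from the rule $(s_0,s_1)+(t_0,t_1)=(s_0+t_0,s_1+t_1+s_0t_0)$. The same rule gives
\[
[u^2z^{-2}]=[u^2x]+[a_1u^2z^{-1}]+[u^2h]+V\bigl(u^4(a_1xz^{-1}+xh+a_1hz^{-1})\bigr).
\]
The first and third terms vanish in the quotient. In $R^1\pi_*\cO_X$ we have $xz^{-1}=y\equiv0$, $xh\equiv a_3z^{-1}$, and $hz^{-1}\equiv a_2z^{-1}$. Thus $F\langle u,0\rangle=\langle a_1u^2,cu^4\rangle$. Finally, $F\langle0,v\rangle=(0,v^2z^{-2})=\langle0,a_1v^2\rangle$.
\end{proof}

\begin{pp}[Admissible data]\label{adm}
The classes in $H^1(X,\cO_X)$ come from $B_\kappa$, so they lift to $H^1(X,W\cO_X)$. Hence $V$ is injective on $H^2(X,W\cO_X)$, and
\[
0\to H^2(X,\cO_X)\xrightarrow{V}H^2(X,W_2\cO_X)\to H^2(X,\cO_X)\to0
\]
is exact. Let $F_0$ be the Frobenius of $H^2(X,\cO_X)=H^1(B_\kappa,\sL^{-1})$. The snake lemma for $F$ gives an additive map
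\[
\partial_w\colon\Ker F_0\to\Coker F_0,\qquad\text{with}\quad\partial_w(\lambda u)=\lambda^4\partial_w(u)\quad\text{for }\lambda\in\kappa.
\]
We call $w\in\cW^{ss}(\kappa)$ \emph{admissible} if $a_1$ has simple zeros and $\partial_w$ is bijective.
\end{pp}

\begin{prop}\label{partial}
Fix $\sL$ and a section $a_1$ with simple zeros. Then $\Ker F_0$ and $\Coker F_0$ have dimension $a$. Moreover, there is a nonzero polynomial function on $H^0(\sL^3)$, depending only on $(\sL,a_1)$, whose nonvanishing at $c$ is equivalent to the bijectivity of $\partial_w$.
\end{prop}

\begin{proof}
Let $D$ be the divisor of $a_1$, and identify $\sL$ with $\cO(D)$ so that $a_1=1$. By Lemma \ref{W2}, the map $F_0$ is induced by squaring on $\cO(-D)$. Since $D$ is reduced, the sequence
\[
0\to\cO(-D)\xrightarrow{u\mapsto u^2}\cO(-D)\xrightarrow{\ \mathrm d\ }\mathrm d\cO\to0
\]
is exact. It identifies $\Ker F_0$ with the space $\mathrm{Ex}$ of locally exact regular differentials: if $\omega=\mathrm df_i$ locally, with $f_i\in\cO(-D)$, then $\omega$ corresponds to the cocycle $u_\omega=(u_{ij})$ with $u_{ij}^2=f_i-f_j$. By Serre duality, the dual of $\Coker F_0$ is the kernel of the Cartier operator on $H^0(\Omega^1(D))$. A locally exact differential has no simple poles, so this kernel is again $\mathrm{Ex}$. This proves the first claim.

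By Lemma \ref{W2}, we have $\partial_w(u)=\partial_0(u)+cu^4$ for a map $\partial_0$ that depends only on $(\sL,a_1)$. In fixed bases, $\det\partial_w$ is therefore a polynomial in $c$. To see that it is nonzero, it suffices to find one $c$ for which $u\mapsto cu^4$ is bijective from $\Ker F_0$ to $\Coker F_0$.

Choose a local parameter $t_P$ at each $P\in D$. Let $c_P$ be the coefficient of $t_P^{-3}$ in $c\in H^0(\cO(3D))$, and let $\omega(P)$ be the value of $\omega/\mathrm dt_P$ at $P$. The cocycle $cu_\omega^4$ is the coboundary of $(cf_i^2)$. Its pairing with $\omega'\in\mathrm{Ex}$ is thus
\[
\sum_{P\in D}\Res_P(cf_i^2\omega')=\sum_{P\in D}c_P\,\omega(P)^2\,\omega'(P).
\]
Since $d>2g-2$, there is a set of $a$ points of $D$ at which evaluation gives an isomorphism $\mathrm{Ex}\simeq\kappa^a$. Since $H^1(\cO(2D))=0$, we may choose $c$ with $c_P=1$ on this set and $c_P=0$ on the rest of $D$. The displayed pairing is then nondegenerate.
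\end{proof}

\begin{cor}\label{w0}
A geometric generic point $\ov\eta$ of $\cW_k$ is admissible and lies in $\cW^\circ$. There is also an admissible $w_0\in\cW^{ss}(k)$ whose discriminant has one double zero and otherwise simple zeros.
\end{cor}

\begin{proof}
Choose $a_1$ with simple zeros, and choose $a_2$ and $a_4$ arbitrarily. By Proposition \ref{partial}, for a general $a_3$ the datum is admissible for every $a_6$. At the zeros of $a_1$ the discriminant does not vanish. Elsewhere, by \eqref{disc}, the quotient $\Delta/a_1^6$ is the sum of $a_6$ and a fixed section. For distinct points $b,b'$ off the divisor of $a_1$, the restriction of $a_6$ to $3b+2b'$ may be prescribed freely. A multiple zero at $b'$ is therefore a condition of codimension $2$ on $a_6$, even after a zero of order exactly $2$ has been imposed at $b$. Since $b'$ moves in a curve, both claims follow.
\end{proof}

\begin{prop}\label{WO}
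If $w$ is admissible, then $M:=H^2(X,W\cO_X)$ is a free $W(\kappa)$-module of rank $d+g-1+a$.
\end{prop}

\begin{proof}
We have $M/V^nM=H^2(X,W_n\cO_X)$, and $M$ is $V$-adically complete and separated. The surjectivity of $\partial_w$ says that $VM\subset FM+V^2M$. Since $F$ and $V$ commute, iteration and completeness give $VM\subset FM$. Hence $M/FM=\Coker F_0$ has length $a$. As $V$ is injective and $VF=2$, the module $M/2M$ has length $(d+g-1)+a$. Since $M$ is $2$-adically separated, it is finitely generated.

It remains to show that $F$ is injective. Otherwise, after dividing by a power of $V$, we would find an $m\in M\setminus VM$ with $Fm=0$. Its image in $M/VM$ would be a nonzero element of $\Ker\partial_w$.
\end{proof}

\section{The Selmer lattice}\label{lat}

We now express Selmer groups through the flat cohomology of $X$ and define the monodromy representation. The identifications used here go back to the work of Artin, Tate, and Milne on the Brauer groups of surfaces.

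\begin{prop}\label{lattice}
Let $w\in\cW^{ss}(\kappa)$ and set $H:=H^2(X,\bZ_2(1))=\varprojlim H^2(X,\mu_{2^n})$.
\begin{enumerate}
\item If $H^2(X,\mu_2)$ is finite, then $H$ is a lattice and $H/2^nH=H^2(X,\mu_{2^n})$. The orthogonal complement $L_w\subset H$ of the zero section and a fiber is then also a lattice.
\item If $w$ is admissible, then $H^2(X,\mu_2)$ is finite and $L_w$ has rank $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By d\'evissage, every $H^2(X,\mu_{2^n})$ is finite. The flat duality theorem (\cite{Mil76}, \cite{Ber81}) states that the cup product is perfect on the component group of this perfect group scheme, and so, in our case, on the group itself.

We have $\Pic^0_X=\Pic^0_B$, and $\NS X$ is torsion-free \cite{Shi90}. Thus the power maps $H^1(X,\mu_{2^{m+n}})\to H^1(X,\mu_{2^n})$ are surjective, and the maps $H^2(X,\mu_{2^m})\to H^2(X,\mu_{2^{m+n}})$ are injective. By duality, the power maps on $H^2$ are surjective. It follows that $H$ is free, with the stated reductions and a perfect pairing. The zero section and a fiber span a unimodular plane, so its complement is a lattice.

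(b) By Proposition \ref{WO}, all the $H^i(X,W\cO_X)$ are finitely generated. So is crystalline cohomology, and hence so are the $H^i(X,W\Omega_X^{\ge1})$. By \cite[II.5.5]{Ill79}, the group $H^i(X,\bZ_2(1))$ is the fixed subgroup of the divided Frobenius on $H^i(X,W\Omega_X^{\ge1})$. It is therefore finitely generated over $\bZ_2$, so $H^2(X,\mu_2)$ is finite.

The same result shows that the rank of $H$ is the multiplicity of the slope $1$ in $H^2_{\mathrm{cris}}(X)$. The slopes less than $1$ have total multiplicity equal to the rank of $H^2(X,W\cO_X)$, and by duality so do the slopes greater than $1$. The rank of $L_w$ is thus
\[
(12d+4g-2)-2(d+g-1+a)-2=N.\qedhere
\]
\end{proof}

\begin{prop}\label{selmer}
If $w\in\cW^\circ(\kappa)$ and $H^2(X_w,\mu_2)$ is finite, then there are natural isomorphisms $\Sel_{2^n}E_w\simeq L_w/2^nL_w$. For $w_0$ as in Corollary {\upshape\ref{w0}}, one has $\#\Sel_2E_{w_0}=2^{N-1}$. In both cases the Mordell--Weil group is torsion-free.
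\end{prop}

\begin{proof}
Write $K=\kappa(B)$ and $E=E_w$. Since $\Br K=0$, the degree zero part of $H^2(E,\mu_{2^n})$ is $H^1(K,E[2^n])$. Restriction to the generic fiber therefore maps the Kummer sequence
\[
0\to(\NS X\cap L_w)/2^n\to L_w/2^n\to\Br(X)[2^n]\to0
\]
to the descent sequence
\[
0\to E(K)/2^n\to\Sel_{2^n}E\to\Sha(E)[2^n]\to0.
\]
The map on the right is an isomorphism \cite[\S4]{Gro68}. The map $\NS X\cap L_w\to E(K)$ is surjective, and its kernel is generated by the fiber components that miss the zero section \cite{Shi90}. For $w\in\cW^\circ$ there are none. For $w_0$ there is one, and it is nonzero in $L_{w_0}/2$ because its square is $-2$. Finally, by the height formula of \cite{Shi90}, a nonzero section has height at least $2d-\frac12$, so it is not torsion.
\end{proof}

\begin{pp}[The monodromy groups]\label{groups}
Set $L:=L_{\ov\eta}$ and $\ov L:=L/2L$. The automorphism group of $\ov\eta$ over $k_0(\cW)$ acts on $L$ by isometries. Let $\Gamma$ be the image of the subgroup that fixes $k(\cW)$. Fix $w_0$ as in Corollary \ref{w0}, embed the henselian local ring $R$ of $\cW_k$ at $w_0$ into the field of $\ov\eta$, and let $I\subset\Gamma$ be the image of the subgroup that fixes $R$.

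The surfaces $X_w$ form a smooth projective family over $\cW^\circ$. By the generic representability theorem of \cite{BO21}, the second direct image of $\mu_{2^n}$ is represented over a dense open by a group scheme of finite type. Its generic fiber is finite. After shrinking the open, we may pass to the maximal \'etale quotient and divide by the classes of the zero section and a fiber. We obtain dense opens
\[
\cW^\circ\supset U_1\supset U_2\supset\cdots
\]
such that $H^2(X_w,\mu_2)$ is finite at every geometric point of $U_1$, and the groups $L_w/2^nL_w$ form a local system on $U_n$.
\end{pp}

\begin{lemma}\label{finite}
For $w\in U_1(\bF_q)$, let $E/\bF_q(B)$ be the corresponding curve, and let $\varphi$ be the Frobenius acting on the lattice $L_w$ of a geometric point above $w$.
\begin{enumerate}
\item We have $\Sel_{2^\infty}E\simeq\Ker(\varphi-1\mid L_w\otimes\bQ_2/\bZ_2)$.
\item The analytic rank of $E$ is the multiplicity of the eigenvalue $1$ of $\varphi$, and the root number of $E$ is $\det\varphi$.
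\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $E(k(B))$ is torsion-free, $H^1(\bF_q(B),E[2^n])$ is the group of Frobenius invariants of $H^1(k(B),E[2^n])$. The N\'eron model has connected fibers, so by Lang's theorem the local conditions may be checked after an unramified extension. Now apply Proposition \ref{selmer}.

(b) For an odd prime $\ell$, consider the complement of the zero section and a fiber in $H^2(X_k,\bQ_\ell(1))$. It has even dimension, and the $L$-function of $E$ is given by the characteristic polynomial of Frobenius on it. By \cite{KM74}, this polynomial may be computed in crystalline cohomology. Hence its roots that are $2$-adic units are the eigenvalues of $\varphi$, with multiplicities. The other roots come in pairs $\{\alpha,\alpha^{-1}\}$ with $\alpha\ne\pm1$. They affect neither the order of vanishing nor the determinant.
\end{proof}

\begin{lemma}\label{det}
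The group $I$ contains an element of determinant $-1$.
\end{lemma}

\begin{proof}
Let $Z_1\subset B\times\cW^{ss}$ be the zero scheme of $\Delta$. It is finite flat of degree $12d$ over $\cW^{ss}$ and \'etale over $\cW^\circ$. Let $Z_2\to Z_1$ be the \'etale double cover that parametrizes the two branches at the node of the Weierstrass fiber.

For $w\in\cW^\circ(\bF_q)$, the sign of Frobenius on the fiber of $Z_1$ is $-1$ raised to the number of bad places. Its sign on the fiber of $Z_2$ is $-1$ raised to the number of nonsplit places. The product of these signs is the root number. Apply Lemma \ref{finite} and the Chebotarev density theorem to $L/4L$ on $U_2$. We find that the determinant of the action on $L$ is the product of the sign characters of $Z_1$ and $Z_2$.

Let $b$ be the double zero of $\Delta$ at $w_0$. By \eqref{disc}, the scheme $Z_1$ is smooth at $(b,w_0)$. Over $R$ it is therefore the disjoint union of $12d-2$ sections and an irreducible cover of degree $2$. Hence some automorphism that fixes $R$ acts on the fiber of $Z_1$ as a transposition. The cover $Z_2\to Z_1$ splits over $R$, so this automorphism acts on the fiber of $Z_2$ as a product of two transpositions.
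\end{proof}

\section{Counting binary quartic models}\label{quartic}

In this section we bound the number of $\Gamma$-orbits on $\ov L$ from above and the number of $I$-orbits from below. Both bounds, stated in Proposition \ref{orbits}, come from a single moduli space. All stacks are over $k$.

\begin{pp}[Quartic models]\label{models}
A \emph{quartic model} over a $k$-scheme $S$ consists of a line bundle $\sL$ on $S$, an \'etale locally trivial $\bP^1$-bundle $P\to S$, and a finite flat double cover $Y\to P$ with an isomorphism $\cO_Y/\cO_P\simeq\omega_{P/S}\otimes\sL^{-1}$. The dualizing sheaf of $Y/S$ is then the pullback of $\sL$. Locally, $Y$ has an equation
\[
y^2+p(x_0,x_1)\,y=f(x_0,x_1),\qquad\deg p=2,\quad\deg f=4.
\]
In characteristic $2$ the forms $p$ glue to a section of $\omega_{P/S}^{-1}\otimes\sL$. Quartic models form the stack $[\mathbb A^8/\cG]$. Here $\cG$ is an extension of $\PGL_2\times\mathbb G_m$ by the group $\mathbb G_a^3$ of translations of $y$, and it acts by affine transformations.

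The formulas of \cite[\S2]{CFS10} attach a Weierstrass equation to each equation as above. Its coefficient $a_1$ is the middle coefficient of $p$, its discriminant is nonzero exactly when the quartic is smooth, and in that case it defines the Jacobian. These formulas are defined over $\bZ$. A change of coordinates rescales $c_4$ and $c_6$, so it induces a unique change of Weierstrass coordinates with the corresponding scaling factor. That change is integral because the universal base over $\bZ$ is normal. Consequently, every quartic model has a functorial \emph{Jacobian}, which is a Weierstrass curve with Hodge bundle $\sL$.

Let $\cS$ and $\cM$ be the stacks of quartic models and of Weierstrass curves over $B_k$ with $\deg\sL=d$. Since $H^1(\sL^i)=0$ for $i>0$, the map $\cW_k\to\cM$ is smooth and surjective. Its fibers are torsors under the connected group of coordinate changes, which has dimension $1+6d+3(1-g)$. Thus
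\[
m:=\dim\cM=10d+1-g.
\]
We set $\cT:=\cS\times_\cM\cW^{ss}_k$.
\end{pp}

\begin{lemma}\label{sep}
The stack $\cT$ has finite diagonal. It therefore has a separated coarse moduli space $T$, locally of finite type over $\cW_k^{ss}$.
\end{lemma}

\begin{proof}
The diagonal is affine, so it suffices to check the valuative criterion. Take two points of $\cT$ over a discrete valuation ring $A$, with an isomorphism over the fraction field. The scheme of isomorphisms between the two models is affine over $B_A$. It is finite over the open on which both models are smooth, since there it classifies isomorphisms of polarized curves of genus one. This open contains the generic point of the special fiber of $B_A$. The given isomorphism thus extends in codimension $1$, and then everywhere by the normality of $B_A$. The last claim is the Keel--Mori theorem.
\end{proof}

\begin{lemma}\label{fibers}
For $w\in\cW^\circ(\kappa)$, passage to the generic fiber is a bijection from $T_w(\kappa)$ to $\Sel_2E_w$. The set $T_{w_0}(k)$ is finite and has at least $\frac34\cdot2^N$ elements.
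\end{lemma}

\begin{proof}
Let $w$ be either of these points, and write $E=E_w$ and $K=\kappa(B)$. We have $\Aut E=\{\pm1\}$, and the covering involution of a model induces $-1$. Hence $T_w(\kappa)$ is the set of isomorphism classes of models $Y$ whose Jacobian is the minimal Weierstrass model of $E$. The generic fiber of $Y$ is a genus one curve $C$ with a line bundle of degree $2$ (recall that $\Br K=0$). It defines a class $\alpha\in H^1(K,E[2])$.

At a zero of $\Delta$ we have $a_1\neq0$, so $p\ne0$. Every fiber of $Y$ is therefore generically smooth. It follows that $Y$ is normal and, by Hensel's lemma, that $\alpha\in\Sel_2E$.

For any Selmer class, the minimal regular model $\widetilde Y$ of $C$ is isomorphic to $X_w$ over each completed local ring of $B_\kappa$. By Noether's formula, $\chi(\cO_{\widetilde Y})=d$. Since also $\chi(\cO_Y)=\deg\sL=d$, the Gorenstein surface $Y$ has rational singularities, and its minimal resolution is $\widetilde Y$. Pulling back $\cO_P(1)$ gives an extension $\sH$ to $\widetilde Y$ of the line bundle on $C$. This extension is nef on the fibers, and it determines $Y$ as a relative Proj.

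Conversely, take a Selmer class and such an extension $\sH$. Contract the fiber component on which $\sH$ has degree $0$, if there is one. By Riemann--Roch on the fibers, the result is a quartic model over $\bP(\pi_*\sH)$, and its Hodge bundle has degree $d$. Its Jacobian is a Weierstrass model of $E$ of degree $d$, hence the minimal one.

It remains to count the extensions $\sH$ modulo $\Pic B_\kappa$. If all fibers are irreducible, there is exactly one. For $w_0$, let $b$ be the place of type $\mathrm I_2$. The localization of $\alpha$ at $b$ is the class of a point $s\in E(K_b)/2E(K_b)$, and the line bundle is locally $\cO((0)+(s))$. Twisting by a fiber component changes the bidegree of $\sH$ by $\pm(2,-2)$. If $s$ meets the identity component, there are thus two nef extensions, of bidegrees $(2,0)$ and $(0,2)$. Otherwise there is one, of bidegree $(1,1)$.

The two models in the first case are not isomorphic. Indeed, $E(K)[2]=0$, so the only nontrivial automorphism of the polarized curve $C$ is the covering involution, which extends to each model. The first case occurs on a subgroup of index at most $2$. By Proposition \ref{selmer}, we obtain $\#T_{w_0}(k)\ge\frac32\cdot2^{N-1}$.
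\end{proof}

For a $\bP^1$-bundle $P$ over $B_\kappa$, let $-e$ be the least self-intersection number of a section. The invariant $e$ is upper semicontinuous, and $e\ge-g$ by Nagata's theorem.

\begin{lemma}\label{dim}\hfill
\begin{enumerate}
\item The stack $\cS$ has dimension at least $m$ at every point.
\item Its open substack on which $e\le39g+1$ has two irreducible components, both of dimension $m$.
\item Its locus on which $39g+1<e\le d+2g$ has dimension less than $m$.
\item A generically smooth model with $e>d+2g$ defines the zero class in $H^1(K,E[2])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathscr A_j$ be the direct image on $B$ of $(\omega_{P/B}^{-1}\otimes\sL)^{j}$. It has a filtration by line bundles of degrees $jd+ie$ with $|i|\le j$. In particular,
\begin{equation}\label{chi}
\chi(\mathscr A_2)+4(g-1)=10d+1-g=m.
\end{equation}

(a) The stack $\Bun_\cG$ is smooth of dimension $4(g-1)-\chi(\mathscr A_1)$. Over it, $\cS$ classifies sections of an affine bundle whose underlying vector bundle is an extension of $\mathscr A_1$ by $\mathscr A_2$. Locally on $\Bun_\cG$, therefore, $\cS$ is cut out by $r$ equations in an affine space of relative dimension $r+\chi(\mathscr A_1)+\chi(\mathscr A_2)$, for some $r$. The bound follows from \eqref{chi}.

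(b) Consider the map from $\cS$ to $\Bun_{\PGL_2}\times\Bun^d_{\mathbb G_m}$. The target is smooth of dimension $4(g-1)$ and has two irreducible components. A point of a fiber is given by an $\mathscr A_1$-torsor and a section of the resulting affine bundle. The fiber thus has dimension at most
\begin{equation}\label{fibdim}
h^1(\mathscr A_1)+h^0(\mathscr A_2)=\chi(\mathscr A_2)+h^1(\mathscr A_1)+h^1(\mathscr A_2).
\end{equation}
If $-g\le e\le39g+1$, then $d-|e|>2g-2$, so both $H^1$ vanish. Over this open, the map is smooth and surjective, with irreducible fibers of dimension $\chi(\mathscr A_2)$.

(c) The bundles $P$ with a given $e>0$ have a unique negative section. They form a stratum of dimension $2g-2-e$, that is, of codimension $e+g-1$. If $e\le d+2g$, the eight line bundles in the filtrations of $\mathscr A_1$ and $\mathscr A_2$ have degree at least $-4g$, so each has $h^1\le5g$. By \eqref{chi} and \eqref{fibdim}, the corresponding stratum of $\cS$ has dimension at most $m-(e+g-1)+40g<m$.

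(d) Let $Y_0$ be the preimage in $Y$ of the negative section. On this section $\omega_{P/B}^{-1}\otimes\sL$ has degree $d-e<0$, so $p$ vanishes there and $Y_0\to B$ is nowhere \'etale. Moreover, $\chi(\cO_{Y_0})=2(1-g)+e-d>1$, so $Y_0$ is not integral. Its generic fiber is therefore twice a $K$-point of $C$. Hence the polarized curve $C$ is isomorphic to $(E,\cO(2(0)))$.
\end{proof}

\begin{prop}\label{orbits}\hfill
\begin{enumerate}
\item The group $\Gamma$ has at most two orbits on $\ov L\setminus\{0\}$.
\item The group $I$ has at least $\frac34\cdot2^N$ orbits on $\ov L$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{selmer} and Lemma \ref{fibers} identify $\ov L$ equivariantly with the set of points of $T$ above $\ov\eta$. The map $\cT\to\cS$ is smooth of relative dimension $\dim\cW-m$, with irreducible or empty fibers. Since $\cT$ has finite stabilizers, passing to $T$ does not change dimensions.

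(a) By Lemma \ref{dim}(d), a nonzero element has $e\le d+2g$. The locus in $T$ given by Lemma \ref{dim}(c) has dimension less than $\dim\cW$, so it does not dominate $\cW_k$. A nonzero element thus lies on one of at most two irreducible components of dimension $\dim\cW$. The points of one such component above $\ov\eta$ are all conjugate.

(b) By Lemmas \ref{sep} and \ref{fibers}, the space $T$ is separated and has a finite fiber at $w_0$. Over the henselian ring $R$ it therefore contains pairwise disjoint, open and closed, finite $R$-schemes $T_t$, one for each $t\in T_{w_0}(k)$. By Lemma \ref{dim}(a) we have $\dim T_t\ge\dim R$, so $T_t$ surjects onto $\operatorname{Spec}R$. The points of the $T_t$ above $\ov\eta$ form disjoint, nonempty, $I$-stable subsets of $\ov L$. Lemma \ref{fibers} bounds their number from below.
\end{proof}

\section{The monodromy group}\label{mono}

Proposition \ref{orbits} will determine $\Gamma$ modulo $2$. To pass from $\bF_2$ to $\bZ_2$ we need a lifting lemma of a type that goes back to Serre. General results of this kind are in \cite{Wei96} and \cite{Vas03}. Since they have exceptions at $2$ in low rank, we prove the case we need.

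\begin{lemma}\label{lift}
Let $\Lambda$ be an even lattice of rank at least $12$. A closed subgroup of $\Or(\Lambda)$ that surjects onto $\Or(\Lambda/2)$ contains $\Or'(\Lambda)$.
\end{lemma}

\begin{proof}
Let $G$ be the spin group scheme of $\Lambda$, and let $H\subset G(\bZ_2)$ be the preimage of the given subgroup. Commutators lie in $\Or'(\Lambda)$, and $G(\bF_2)\simeq\SO(\Lambda/2)$ is the commutator subgroup of $\Or(\Lambda/2)$. Hence $H$ surjects onto $G(\bF_2)$.

Let $G_j\subset G(\bZ_2)$ be the congruence subgroup of level $2^j$. For $j\geq 1$, the quotient $G_j/G_{j+1}$ is $\fg:=\operatorname{Lie}G_{\bF_2}$, and commutators induce the Lie bracket. We use the following standard facts about simply connected groups of type $D$. The group $G(\bZ_2)$ and the Lie algebra $\fg$ are perfect. If $\fz$ is the Lie algebra of the center of $G_{\bF_2}$, then $\fg/\fz$ is a simple $G(\bF_2)$-module (by \cite{Hog82} and Steinberg's restriction theorem). Thus the image $\fh\subset\fg$ of $H\cap G_1$ satisfies either $\fh\subset\fz$ or $\fh+\fz=\fg$.

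Suppose that $\fh\subset\fz$. Since $\fz$ acts on $\Lambda/2$ by scalars, the image of $H$ in $\Or(\Lambda/4)$ is an extension of $\SO(\Lambda/2)$ by a subgroup of $\{\pm1\}$. Embed $\SL_5(\bF_2)$ in $\SO(\Lambda/2)$ so that $\Lambda/2$ is the sum of the standard module $A$, its dual, and a trivial module. The group $\SL_5(\bF_2)$ is perfect and has trivial Schur multiplier, so the extension splits over it. Hence its action on $\Lambda/2$ lifts to $\bZ/4$. The obstruction to lifting a direct sum projects to the obstruction in $H^2(\SL_5(\bF_2),\End A)$ to lifting the summand $A$, so $A$ lifts too. This contradicts the nonsplitting of $\SL_5(\bZ/4)\to\SL_5(\bF_2)$ \cite{Sah77}.

Hence $\fh+\fz=\fg$, so $[\fh,\fh]=[\fh,\fg]=\fg$. Taking commutators repeatedly shows that $H\supset G_2$. Since $\fz$ is central in $G(\bZ_2)/G_2$, the subgroup $H$ is normal with abelian quotient. By perfectness, $H=G(\bZ_2)$.
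\end{proof}

\begin{thm}\label{big}
The lattice $L$ is even, $\Gamma\supset\Or'(L)$, and $\det\Gamma=\{\pm1\}$.
\end{thm}

\begin{proof}
The map $x\mapsto x\cdot x$ is linear on $\ov L$, so it equals $x\mapsto x\cdot v_0$ for a $\Gamma$-invariant vector $v_0$. If $v_0\neq0$, then $\{v_0\}$ is an orbit, and the remaining nonzero vectors form at least two more orbits, distinguished by $x\cdot v_0$. This contradicts Proposition \ref{orbits}(a). Thus $L$ is even. The form $Q$ takes both values on $\ov L\setminus\{0\}$, so, by the same proposition, $\Gamma$ is transitive on the vectors with $Q(v)=1$.

By Lemma \ref{det}, the group $I$ contains an element of determinant $-1$. As noted in \S\ref{not}, such an element acts nontrivially on $\ov L$. The image of $I$ in $\Or(\ov L)$ therefore has order $n\ge2$. A nontrivial element fixes at most half of $\ov L$. By Burnside's lemma and Proposition \ref{orbits}(b),
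\[
\frac34\le\frac{\#(I\backslash\ov L)}{2^N}\le\frac1n+\frac{n-1}{2n}\le\frac34.
\]
Equality holds throughout, so some nontrivial element fixes a hyperplane. Being an isometry, it has the form $x\mapsto x+(x\cdot v)v$ with $Q(v)=1$.

By transitivity, the image of $\Gamma$ contains all such transvections. They generate $\Or(\ov L)$ because $N\ge6$. Lemma \ref{lift} completes the proof.
\end{proof}

\section{Fixed points of random isometries}\label{random}

For an isometry $\gamma$ of an even lattice $\Lambda$, put $S_\gamma:=\Ker(\gamma-1\mid\Lambda\otimes\bQ_2/\bZ_2)$. Feng, Landesman, and Rains \cite{FLR23} compared the law of $S_\gamma$ with the model of \S\ref{conj} for the lattices and cosets that arise in odd characteristic. We have determined neither the isometry class of $L$ nor the group $\theta(\Gamma)$, so we give a version of their comparison that is independent of both.

\begin{prop}\label{model}
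Fix $n\ge1$ and a finite abelian group $A$. Let $\Lambda$ be an even lattice, and let $C\subset\Or(\Lambda)$ be a nonempty union of cosets of $\Or'(\Lambda)$, exactly half of which have determinant $1$. As the rank of $\Lambda$ tends to infinity,
\[
\Prob_{\gamma\in C}\bigl(S_\gamma[2^n]\simeq A\bigr)\longrightarrow\nu_2\bigl(\{S:S[2^n]\simeq A\}\bigr)
\]
uniformly in $\Lambda$ and $C$, where $C$ carries the Haar probability measure.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $C=\Or(\Lambda)$.} Choose $n'\ge\max(n,3)$ such that $\theta$ factors through $\Or(\Lambda/2^{n'})$. Fix $\ov\gamma\in\Or(\Lambda/2)$, and let $\gamma$ run over its lifts modulo $2^{n'}$. The Fitting decomposition of $\gamma-1$ is an orthogonal decomposition
\[
\Lambda/2^{n'}=\Lambda_0\oplus\Lambda_1,
\]
with $\gamma-1$ nilpotent on $\Lambda_0$ and invertible on $\Lambda_1$. The group $S_\gamma[2^n]$ depends only on $\gamma|_{\Lambda_0}$. The lifts with a given decomposition and a given $\gamma|_{\Lambda_0}$ form a coset of $\Ker(\Or(\Lambda_1)\to\Or(\Lambda_1/2))$.

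If $\Lambda_1\ne0$, then $\theta$ is surjective on this kernel. Indeed, choose $v\in\Lambda_1$ with $Q(v)$ odd. By Hensel's lemma, $Q(v')$ takes every odd value as $v'$ runs over $v+2\Lambda_1$. The product of the reflections in $v$ and $v'$ lies in the kernel and has spinor norm $Q(v)Q(v')$.

Thus, given a nonunipotent $\ov\gamma$, the spinor norm is uniformly distributed and independent of $S_\gamma[2^n]$. The same argument with reflections, applied to $\Lambda$, shows that the spinor norm is independent of $\ov\gamma$. The determinant depends only on $\ov\gamma$. Finally, the proportion of unipotent elements in $\Or(\Lambda/2)$ tends to $0$ with the rank \cite{FST12}. We may therefore replace $C$ by $\Or(\Lambda)$.

\emph{Step 2: passage to graphs.} The module $\Lambda\oplus\Lambda$ with the form $Q(x)-Q(y)$ is hyperbolic, and the diagonal $Z'$ is a maximal isotropic summand. Taking graphs identifies $\Or(\Lambda)$ with the set of maximal isotropic summands $Z$ whose reduction $\ov Z$ is a graph. The same holds modulo every power of $2$. Haar measure thus corresponds to the measure of \S\ref{conj} conditioned on an event that depends only on $\ov Z$. Under this identification $S_\gamma$ becomes $S$.

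By Witt's theorem and smoothness, the stabilizer of $Z'$ acts transitively on the $\ov Z$ with a given value of $r=\dim(\ov Z\cap\ov{Z'})$. The law of $S$ conditioned on $\ov Z$ therefore depends only on $r$. Hence the total variation distance between the two laws of $S$ is at most that between the two laws of $r$.

Both laws of $r$ converge to the probability distribution
\[
r\longmapsto\prod_{j\ge0}(1+2^{-j})^{-1}\prod_{j=1}^r\frac{2}{2^j-1}.
\]
For random maximal isotropic subspaces this is \cite[Prop.~2.6]{PR12}. For fixed spaces in the orthogonal groups over $\bF_2$ of either type, it is a theorem of Rudvalis and Shinoda, proved in \cite{FS16}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{final}

We first pass from curves to Weierstrass data. Every elliptic curve $E$ of height $d$ over $\bF_q(B)$ has a global minimal Weierstrass equation. It arises from exactly
\[
(q-1)\,q^{6d+3(1-g)}/\#\Aut E
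\]
points of $\cW(\bF_q)$. We have $\#\Aut E\le24$ always, and $\#\Aut E=2$ on $\cW^\circ$. For fixed $d$ and $n$, therefore, $\Prob_{d,q}$ may be replaced by the uniform measure on $U_n(\bF_q)$, with an error that tends to $0$ as $q\to\infty$.

By the Chebotarev density theorem, the Frobenius classes of the points of $U_n(\bF_q)$ equidistribute in the reduction modulo $2^n$ of a coset $C_q\subset\Or(L)$ of $\Gamma$. The error is $O(q^{-1/2})$, with a constant depending on $B$, $d$, and $n$. By Theorem \ref{big}, the set $C_q$ is a union of cosets of $\Or'(L)$, half of which have determinant $1$.

\begin{proof}[Proof of part {\upshape(a)}]
Since $N\to\infty$ with $d$, Lemma \ref{finite}(a) and Proposition \ref{model} give
\begin{equation}\label{level}
\lim_{d\to\infty}\limsup_{q\to\infty}\bigl|\Prob_{d,q}\bigl((\Sel_{2^\infty}E)[2^n]\simeq A\bigr)-\nu_2(\{S:S[2^n]\simeq A\})\bigr|=0
\end{equation}
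for every $n$ and $A$.

Let $G=(\bQ_2/\bZ_2)^r\times M\times M$ be in the support of $\nu_2$, and choose $n$ with $2^{n-1}M=0$. The Cassels--Tate pairing of an elliptic curve is alternating, so $\Sel_{2^\infty}E\simeq(\bQ_2/\bZ_2)^{r'}\times M'\times M'$ for some $r'$ and some finite $M'$. If its $2^n$-torsion is isomorphic to $G[2^n]$, it has $r\le1$ cyclic factors of order $2^n$. This forces $r'=r$ and $2^{n-1}M'=0$, and hence $\Sel_{2^\infty}E\simeq G$. The same reasoning applies to $S$. Thus \eqref{level} proves the claim for $G$.

The groups in the support have total mass $1$, so every other group has limiting probability $0$.
\end{proof}

\begin{proof}[Proof of part {\upshape(b)}]
Since $N$ is even, an isometry of $L$ has the eigenvalue $1$ with even multiplicity if its determinant is $1$, and with odd multiplicity otherwise. In each component of the orthogonal group, the locus on which this multiplicity is at least $2$ is a proper closed subvariety. Its $\bZ_2$-points have Haar measure $0$. Hence the measure of the set of isometries whose characteristic polynomial modulo $2^n$ is divisible by $(t-1)^2$ tends to $0$ as $n\to\infty$.

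Let $q\to\infty$ and then $n\to\infty$. By equidistribution and Lemma \ref{finite}(b), the analytic rank is $0$ with limiting probability $\frac12$ and $1$ with limiting probability $\frac12$.

In both cases the rank equals the analytic rank. In analytic rank $0$ this follows from Tate's inequality. In analytic rank $1$ it is a consequence of the Gross--Zagier formula over function fields, which Qiu \cite{Qiu22} has proved in every characteristic. Finally, the equality of the two ranks implies that $\Sha(E)$ is finite \cite{KT03}.
\end{proof}

\end{document}
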